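# Fermi Surface of the One-dimensional Kondo Lattice Model: The Exact Weak-coupling Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine rigorously the momentum distribution, spectral function and spin correlations of the spin-1/2 Kondo chain in the limit of weak Kondo coupling $J$, for every conduction electron density $0<\rho<1$. On the momentum scale $J$ the Fermi surface is small. The momentum distribution has a step of height exactly $1/2$ at $\pi\rho/2$, and the other half of its drop is rounded by a mass $J/4$. At $\rho=1/2$ the whole drop is rounded. Any step at the large wave vector $(1+\rho)\pi/2$ is $o(J^2)$, except at two densities where this point is a third harmonic of the small one. We also obtain the ground-state energy through order $J^2$. The estimates are first derived for classical moments and then transferred to quantum spins.

## I. INTRODUCTION

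In heavy fermion metals, localized moments take part in the low-energy excitations of the conduction band [1]. The Kondo lattice model (KLM) is the simplest setting in which to ask whether they also count in the Fermi surface (FS). In one dimension the candidates are the small wave vector $k_0=\pi\rho/2$ and the large one, $k_F=k_0+\pi/2$.

Moukouri and Caron [2] found numerical signatures of $k_F$ in the momentum distribution $n_c(k)$ and the magnetic structure factor $S_f(k)$. For the conventional KLM their data cover $\rho=0.75$ and $1.25\le J\le2.5$, and they reached weak coupling by a continuity argument. Friedel oscillations and susceptibilities support a large FS at intermediate coupling [3]. Yamanaka, Oshikawa and Affleck [4] proved that a low-energy state of momentum $2k_F$ exists at any coupling, but their theorem does not give its weight in any correlation function. Other computations favor a small FS at smaller $J$ [5].

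At weak coupling the Ruderman–Kittel–Kasuya–Yosida (RKKY) interaction diverges at $2k_0$, which suggests a spiral state [6]. The closest work to ours is that of Tsvelik and Yevtushenko [7]. They assumed a slowly varying spin frame and kept only backscattering. They predicted a local helix that gaps half of the electrons, with an energy gain of order $J^2\ln(1/J)$. For $\rho=1/2$ they predicted a gapped ↑↑↓↓ pattern, in line with the dimerization found in Ref. [8]. The rigorous results we know of on such Peierls instabilities concern classical lattice distortions [9].

Here we treat the weak-coupling limit with no ansatz. Theorem 1 proves the spin patterns predicted in Ref. [7] and gives the full $J^2$ term of the energy, including its quantum part. Theorems 2 and 3 give $n_c(k)$ and the spectral function near $k_0$ and away from it. We consider a ring of $L$ sites with

$$H=H_0+JV+J_H\sum_x\mathbf S_x\cdot\mathbf S_{x+1},\qquad H_0=\sum_k\varepsilon_kc_k^\dagger c_k,\qquad V=\tfrac12\sum_x\mathbf S_x\cdot c_x^\dagger\boldsymbol\sigma c_x. \tag{1}$$

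The $c_x$ are spinors and the $\mathbf S_x$ have spin 1/2. The dispersion $\varepsilon_k=2\cos k_0-2\cos k$ includes the chemical potential; the actual density will turn out to be $\rho+o(J)$. We take $J>0$ and allow any $J_H=O(J^2)$. The conventional KLM is $J_H=0$. We write $Q=2k_0$, $v=2\sin k_0$ and

$$\Gamma(r)=\langle\mathbf S_0\cdot\mathbf S_r\rangle=\int e^{iqr}d\nu(q), \tag{2}$$

so that $d\nu=S_f(q)\,dq/2\pi$, summed over spin components. The results involve two numbers with $d_1^2+d_2^2=1/16$:

$$(d_1,d_2)=(\tfrac14,0)\ \text{ if }\rho\ne\tfrac12,\qquad d_1=d_2=\tfrac1{4\sqrt2}\ \text{ if }\rho=\tfrac12. \tag{3}$$

The limit $J\to0$ is taken at fixed $\rho$, along any sequence of rings with $L\ge J^{-3}$ and any translation-invariant ground states, pure or mixed. This includes taking $L\to\infty$ first. Since the sequence is arbitrary, we may pass to subsequences in the proofs. Constants $c,C>0$ never depend on $J$ or $L$.

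## II. RESULTS FOR CLASSICAL MOMENTS

We first replace the spins by vectors $\mathbf m_x$ with $|\mathbf m_x|\le3/2$. Let $E_0$ be the lowest eigenvalue of $H_0$, and $E_0+L\mathcal E(m)$ that of $H_0+JV_m$.

### A. The helix

We call a helix any configuration

$$\mathbf n_x=\mathbf e_1\cos Qx+\mathbf e_2\sin Qx, \tag{4}$$

where $\mathbf e_1,\mathbf e_2$ are unit vectors, required to be orthogonal unless $\rho=1/2$. *There is a helix with*

$$\mathcal E(n/2)\le\mathcal E_*+o(J^2),\qquad \mathcal E_*=-\frac{J^2}{2\pi v}\sum_{j}d_j^2\Big[\ln\frac{4v\tan k_0}{Jd_j}+\frac12\Big]. \tag{5}$$

A term with $d_j=0$ is omitted. Cutting a bond changes the total energy by $O(1)$, so we may use the infinite chain. Put $\Delta=J/4$ and note that

$$\int_0^X\big(\sqrt{x^2+\Delta^2}-x\big)dx=\frac{\Delta^2}2\Big(\ln\frac{2X}\Delta+\frac12\Big)+O(\Delta^4/X^2). \tag{6}$$

For $\rho\ne1/2$ the lower band is $2\cos k_0(1-\cos p)-\sqrt{v^2\sin^2p+\Delta^2}$. Filling it for $|p|\le Q$ changes the energy per site by

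$$-\frac1\pi\int_0^Q\big(\sqrt{v^2\sin^2p+\Delta^2}-v\sin p\big)dp .$$

For $\rho=1/2$ take $\mathbf e_1=\mathbf e_2$. Each spin species sees the periodic potential $(\Delta,\Delta,-\Delta,-\Delta)$ up to a shift. Its lowest band is $\sqrt2-[2+\Delta^2+2(\Delta^2+\cos^22k)^{1/2}]^{1/2}$, with $|k|\le\pi/4$. Filling this band changes the energy per site by

$$-\frac1{2\pi}\int_0^{\pi/4}\big(2\sqrt{\Delta^2+\cos^22k}-2\cos2k+\Delta^2\big)\frac{dk}{\cos k}+O(\Delta^3).$$

In both integrals, use (6) near the singular endpoint and expand in $\Delta^2$ elsewhere. This gives (5).

### B. Arbitrary configurations

The one-electron Hamiltonian is $h=h_0+W$, with $W_x=J\,\mathbf m_x\cdot\boldsymbol\sigma/2$. Its ground-state energy is $\frac12\mathrm{Tr}(h-|h|)$. Put $G=(h_0-i\omega)^{-1}$. The identity $|a|-|b|=\frac1\pi\int_0^\infty\ln\frac{a^2+\omega^2}{b^2+\omega^2}d\omega$ gives

$$\mathcal E(m)=-\frac1\pi\int_0^\infty\Lambda(\omega)\,d\omega,\qquad\Lambda=\frac1L\ln|\det(1+GW)|. \tag{7}$$

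Let $m$ be random with a translation-invariant law, and put $\Gamma_m(r)=\mathbb E\,\mathbf m_0\cdot\mathbf m_r$. We have $\mathrm{Tr}\,GW=0$, $\|GW\|\le J/\omega$ and $\mathrm{Tr}|G|^2\le C(L/\omega+\omega^{-2})$. For $\omega\ge2J$ the logarithm can therefore be expanded. This gives $\Lambda=O(J^2/\omega)$ and

$$\mathbb E\Lambda=\Lambda_2[\Gamma_m]+O(J^3/\omega^2),\qquad\Lambda_2[\Gamma]=\frac{J^2}{16}\sum_{r\in\mathbb Z}\Gamma(r)\,\mathrm{Re}\frac{e^{2i\kappa|r|}}{\sin^2\kappa}. \tag{8}$$

Here $\cos\kappa=\cos k_0-i\omega/2$ with $\mathrm{Im}\,\kappa>0$, and we used $G_{0r}=ie^{i\kappa|r|}/(2\sin\kappa)$. Terms winding around the ring are exponentially small in $JL$.

For $\omega\le2J$, the function $\ln|\det(h-i\omega)|$ increases with $\omega$, and the derivative of $\ln|\det(h_0-i\omega)|$ is $\omega\,\mathrm{Tr}|G|^2$. Comparison with $\omega=2J$ yields

$$\Lambda(\omega)\le CJ+(C/L)\ln(2J/\omega). \tag{9}$$

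We need three properties of $\Lambda_2$.

First, let $\Gamma$ be bounded. Then $\Lambda_2=O(J^2/\omega^2)$ for $\omega\ge1$. For $\omega\le1$ we have $\kappa=k_0+i\omega/v+O(\omega^2)$. Using this in the exponent, and $k_0$ in the denominator, changes each summand by $O((\omega+\omega^2|r|)e^{-c\omega|r|})$. Hence

$$\Lambda_2[\Gamma]=\frac{J^2\,p(2\omega/v)}{32v\omega}+O(J^2),\qquad p(a)=4\sum_rw(r)\Gamma(r),\quad w(r)=a\,e^{-a|r|}\cos Qr. \tag{10}$$

Second, take $\Gamma=\frac14\cos Qr$. Summing the series and using $d\omega=-2i\sin\kappa\,d\kappa$ gives $\Lambda_2\,d\omega=\frac{J^2}{32v}\,d\ln\big|\frac{\sin\kappa-\sin k_0}{\sin\kappa+\sin k_0}\big|$. Thus

$$\int_{\omega_0}^\infty\Lambda_2[\tfrac14\cos Qr]\,d\omega=\frac{J^2}{32v}\Big[\ln\frac{2v\tan k_0}{\omega_0}+O(\omega_0)\Big]. \tag{11}$$

Third, writing $G_{00}$ as a momentum integral and integrating over $\omega$ by residues gives

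$$\frac1\pi\int_0^\infty\Lambda_2[\delta_{r0}]\,d\omega=\frac{J^2I}2,\qquad I=\iint_{\varepsilon_p<0<\varepsilon_k}\frac{dk\,dp}{(2\pi)^2(\varepsilon_k-\varepsilon_p)}<\infty. \tag{12}$$

### C. Frequencies of order $J$

The expansion fails for $\omega\sim J$, and we use a transfer matrix instead, in the spirit of the Thouless formula [10]. Divide the chain into blocks $b$ of $\ell$ sites. Let $\bar{\mathbf m}_b$ be the block mean of $\mathbf m_x$, and

$$Z_b=\frac1{2\ell}\sum_{x\in b}e^{-iQx}\,\mathbf m_x\cdot\boldsymbol\sigma. \tag{13}$$

For $m=n/2$ this equals $(\mathbf e_1-i\mathbf e_2)\cdot\boldsymbol\sigma/8$ up to $O(1/\ell)$. Let $\mathcal Z$ be the compact set of these limiting matrices. Their singular values satisfy $s_{1,2}^2=(1\pm|\mathbf e_1\times\mathbf e_2|)/32$. Let $\mathcal Z_*$ be the subset where $s_j=d_j$. For $\zeta>0$ define

$$\gamma(\zeta,Z)=\frac1v\sum_j\Big(\sqrt{\zeta^2+s_j^2}-\zeta\Big).$$

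Its maximum $\gamma_*(\zeta)$ over $\mathcal Z$ is attained exactly on $\mathcal Z_*$. Indeed $\mathcal Z=\mathcal Z_*$ if $\rho\ne1/2$, and strict concavity applies if $\rho=1/2$.

**Lemma.** *Suppose that, as $J\to0$ and then $\ell\to\infty$,*

$$\mathbb E\big[\mathrm{dist}(Z_b,\mathcal Z)+|\bar{\mathbf m}_b|\big]\to0. \tag{14}$$

*Then $\Xi(\zeta)=\gamma_*(\zeta)-\mathbb E\Lambda(J\zeta)/J$ satisfies $\liminf\Xi(\zeta)\ge0$ for every $\zeta>0$. If $\Xi(\zeta)\to0$ for one $\zeta$, then in the same double limit, for every $R$,*

$$\mathbb E\,\mathrm{dist}(Z_b,\mathcal Z_*)\to0,\qquad\max_{n\le R/(J\ell)}\mathbb E\|Z_{b+n}-Z_b\|\to0. \tag{15}$$

*Proof.* Put $\omega=J\zeta$. Opening the ring is a bounded perturbation of rank four, so it changes $\Lambda$ by $O(L^{-1}\ln J^{-1})=o(J)$. For the open chain, $\det(h-i\omega)$ is the determinant of the map $\psi_1\mapsto\psi_{L+1}$ defined by $(h-i\omega)\psi=0$ and $\psi_0=0$. This is a $2\times2$ minor of the $4\times4$ transfer matrix. It is bounded by the largest factor by which that matrix expands areas in a complex two-plane.

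Write $\psi_y=\alpha_xe^{ik_0y}+\beta_xe^{-ik_0y}$ for $y=x-1,x$. This change of variables and its inverse are bounded. One step multiplies $(\alpha,\beta)$ by

$$1-\frac1v\begin{pmatrix}1&e^{-iQx}\\-e^{iQx}&-1\end{pmatrix}\otimes(\omega+iW_x).$$

Let $Z_b'$ be a point of $\mathcal Z$ nearest to $Z_b$. Put $\lambda=J\ell/v$ and $\delta_b=\|Z_b-Z_b'\|+|\bar{\mathbf m}_b|+1/\ell+\lambda$. The product over block $b$ is

$$1+\lambda\,[M(Z_b')+O(\delta_b)],\qquad M(Z)=\begin{pmatrix}-\zeta&-iZ\\iZ^\dagger&\zeta\end{pmatrix}.$$

The matrix $M$ is Hermitian, with eigenvalues $\pm(\zeta^2+s_j^2)^{1/2}$. Let $\Pi(Z)$ be its positive spectral projector. For any orthogonal projector $P$,

$$\mathrm{Tr}\,M(\Pi-P)=\mathrm{Tr}\,|M|(\Pi-P)^2\ge\zeta\|P-\Pi\|_2^2.$$

Take the plane of largest total expansion and transport it along the chain. Let $P_b$ project onto it at the entrance of block $b$. The logarithm of its area grows by $\lambda[\mathrm{Tr}\,P_bM(Z_b')+O(\delta_b)]$ in that block. Since $L^{-1}\ln|\det(h_0-i\omega)|=2\omega/v+o(J)$,

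$$\frac{\Lambda(J\zeta)}J\le\operatorname{avg}_b\Big[\gamma(\zeta,Z_b')-\frac\zeta v\|P_b-\Pi(Z_b')\|_2^2+C\delta_b\Big]+o(1).$$

Together with (14), this proves the first claim.

If $\Xi(\zeta)\to0$, both $\gamma_*-\gamma(\zeta,Z_b')$ and $\|P_b-\Pi(Z_b')\|$ tend to zero in the mean. The former gives the first part of (15). Since $M$ leaves the range of $\Pi$ invariant,

$$\|P_{b+1}-P_b\|\le C\lambda\big(\|P_b-\Pi(Z_b')\|+\delta_b\big).$$

Summing over $n\le R/(J\ell)$ blocks shows that $P_{b+n}-P_b\to0$ in the mean, and so does $\Pi(Z_{b+n}')-\Pi(Z_b')$. The off-diagonal block of $\Pi(Z)$ is $-\frac i2Z(\zeta^2+Z^\dagger Z)^{-1/2}$, which determines $Z$. The inverse of $\Pi$ on the compact set $\mathcal Z$ is thus uniformly continuous, and the second part of (15) follows. Translation invariance removes the average over $b$. ∎

## III. RESULTS FOR THE LOCAL MOMENTS OF THE KLM

**Theorem 1.** *The ground-state energy $E_G$ of (1) satisfies*

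$$\frac{E_G-E_0}L=\mathcal E_*-\frac{J^2I}4+\frac{J_H}4\cos Q+o(J^2), \tag{16}$$

*with $\mathcal E_*$ and $I$ given by (5) and (12). For every $R$,*

$$\max_{1\le r\le R/J}\big|\langle\mathbf S_0\cdot\mathbf S_r\rangle-\tfrac14\cos Qr\big|\to0. \tag{17}$$

We first find the spin order at fixed distances from the logarithmic term of the energy. We then use the $J^2$ term to extend it to distances $R/J$.

### A. Two preliminary facts

We use spin coherent states as in Ref. [11]. Measure each spin with the positive operators $(\frac12+\boldsymbol\Omega\cdot\mathbf S)\,d\Omega/2\pi$, where $|\boldsymbol\Omega|=1$, and put $\mathbf m=\frac32\boldsymbol\Omega$. These operators integrate to $1$, and to $\mathbf S$ when weighted by $\mathbf m$. Any state thus defines a law for $m$ and conditional electron states $\langle\cdot\rangle_m$. For distinct sites and any electron operator $O$,

$$\langle S_{x_1}^{\alpha_1}\cdots S_{x_n}^{\alpha_n}O\rangle=\mathbb E\big[m_{x_1}^{\alpha_1}\cdots m_{x_n}^{\alpha_n}\langle O\rangle_m\big]. \tag{18}$$

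In particular $\Gamma_m=\Gamma+\frac32\delta_{r0}$ and $\langle H_0+JV\rangle\ge E_0+L\,\mathbb E\mathcal E(m)$.

Next, let $\langle\cdot\rangle_0$ denote the Fermi sea, and suppose $\langle H_0\rangle-E_0=o(L)$. This holds for every state used below. For the translates $O_x$ of a local electron operator, and uniformly bounded operators $X_x$ on the moments,

$$\frac1L\sum_x\big|\langle X_x(O_x-\langle O\rangle_0)\rangle\big|\to0. \tag{19}$$

Indeed, the number of particles and holes is $o(L)$. After normal ordering, each term of $O-\langle O\rangle_0$ has a particle or hole annihilator on the right, or a creator on the left. The Schwarz inequality then gives (19).

### B. Order at fixed distances

Put $\boldsymbol\tau_x=2\mathbf S_x$ and $\mathbf u_x=\sum_yw(x-y)\boldsymbol\tau_y$, with $w$ as in (10). The $\mathbf u_x$ are bounded. Their commutators with each other and with any $\boldsymbol\tau_y$ are $O(a)$. The Fourier transform $\hat w$ is a sum of two Poisson kernels of width $a$ centered at $\pm Q$, with $0\le\hat w\le1+Ca$.

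We have $\langle\boldsymbol\tau_x\cdot\mathbf u_x\rangle=4\int\hat w\,d\nu=p(a)$ and $\langle\mathbf u_x^2\rangle=4\int\hat w^2d\nu$. The Pauli algebra gives $(\boldsymbol\tau_x\cdot\mathbf u_x)^2=\mathbf u_x^2+O(a)$. Therefore

$$\langle(\boldsymbol\tau_x\cdot\mathbf u_x-1)^2\rangle+4\int\hat w(1-\hat w)\,d\nu=1-p(a)+O(a). \tag{20}$$

It follows that $p(a)\le1+Ca$ in every translation-invariant state.

A product state along the helix of (5) gives $(E_G-E_0)/L\le-\frac{J^2}{32\pi v}\ln\frac1J+CJ^2$. Comparison with the lower bound from (7)–(10) and (18) yields

$$\int_{2J}^1[1-p(2\omega/v)]\,\frac{d\omega}\omega\le C.$$

We can thus choose $a\in[4J/v,\sqrt J]$ with $p(a)\to1$. For this $a$, Eq. (20) gives $\langle(\boldsymbol\tau_x\cdot\mathbf u_x-1)^2\rangle\to0$, and so $\langle(\mathbf u_x^2-1)^2\rangle\to0$.

Let $X$ be bounded and commute with $\boldsymbol\tau_x$ and $\mathbf u_x$ up to $O(a)$. By the Schwarz inequality,

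$$\langle\tau_x^\alpha X\rangle=\tfrac12\langle\{\boldsymbol\tau_x\cdot\mathbf u_x,\tau_x^\alpha X\}\rangle+o(1)=\langle u_x^\alpha X\rangle+o(1). \tag{21}$$

In a product of spins at distinct sites, each $\boldsymbol\tau$ can therefore be replaced by $\mathbf u$. The error is uniform in the positions.

The $\mathbf u_x$ commute asymptotically, so along a subsequence their moments converge to those of classical random unit vectors $\mathbf n_x$. The form of $w$ gives $\mathbf u_{x+1}+\mathbf u_{x-1}-2\cos Q\,\mathbf u_x=O(a)$, so $\mathbf n_{x+1}=2\cos Q\,\mathbf n_x-\mathbf n_{x-1}$. Squaring shows that $\mathbf n_x\cdot\mathbf n_{x-1}=\cos Q$ unless $\cos Q=0$. In either case $n$ is a helix, and for fixed distinct sites

$$\langle S_{x_1}^{\alpha_1}\cdots S_{x_j}^{\alpha_j}\rangle\to2^{-j}\,\mathbb E\big[n_{x_1}^{\alpha_1}\cdots n_{x_j}^{\alpha_j}\big]. \tag{22}$$

Translation invariance now gives $\Gamma(r)\to\frac14\cos Qr$ for fixed $r\ne0$. Equivalently,

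$$\nu\to\frac12\,\frac{dq}{2\pi}+\frac18(\delta_Q+\delta_{-Q})\quad\text{weakly}. \tag{23}$$

### C. The quantum correction

The measurement (18) misrepresents same-site terms, which matter at order $J^2$. We isolate them by a partial Schrieffer–Wolff transformation [12]. For smooth $F$ let

$$V[F]=\frac1{2L}\sum_{x,k,p}F(k,p)\,e^{-i(k-p)x}\,\mathbf S_x\cdot c_k^\dagger\boldsymbol\sigma c_p .$$

In real space this is a sum of translates of even monomials on at most three sites, with absolutely summable coefficients. Each monomial fails to commute with only boundedly many translates of another. Double commutators of such operators therefore have norm $O(L)$.

Let $\phi$ be a smooth even function with $0\le\phi\le1$, equal to 1 near 0 and supported in $[-\eta,\eta]$. Evaluate it at $\varepsilon_k-\varepsilon_p$, and set $K=V[(1-\phi)/(\varepsilon_k-\varepsilon_p)]$. Then $K^\dagger=-K$ and $[H_0,K]=V[1-\phi]$. At fixed $\eta$,

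$$e^{JK}(H_0+JV)e^{-JK}=H_0+JV[\phi]+J^2Y+O(J^3L),\qquad Y=\tfrac12\big[K,V[1+\phi]\big]. \tag{24}$$

The same identity holds for classical moments, with operators $K_m$ and $Y_m$.

Write $K=\sum_x\mathbf S_x\cdot\mathbf a_x$ and $V[1+\phi]=\sum_x\mathbf S_x\cdot\mathbf b_x$. The terms of $Y$ with two distinct spins become those of $Y_m$ under $\mathbf S\to\mathbf m$. For the same-site terms, Wick's theorem gives

$$\langle b_x^\beta a_x^\alpha\rangle_0=-\langle a_x^\alpha b_x^\beta\rangle_0=\tfrac12\delta_{\alpha\beta}I_\phi+o(1),$$

where $I_\phi$ is $I$ with a factor $1-\phi^2$ in the integrand. By (19), these terms contribute $-\frac12I_\phi\cdot\frac34$ per site to $Y$ and $-\frac12I_\phi|\mathbf m|^2$ per site to $Y_m$, up to $o(1)$.

*Upper bound.* Put the spins in the product state along the helix of (5), so that $m=n/2$ and $|\mathbf m|^2=1/4$. Apply $e^{JK_m}$ to the electron ground state of $H_0+JV_m$. Then apply $e^{-JK}$ to the whole state, and use (24) in both its forms.

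*Lower bound.* Define $\langle O\rangle'=\langle e^{-JK}Oe^{JK}\rangle$ from the true ground state, and measure the spins in this primed state. Now $|\mathbf m|^2=9/4$. By the classical form of (24), $H_0+JV_m[\phi]+J^2Y_m\ge E_0+L\mathcal E(m)-O(J^3L)$.

The rotation changes $\Gamma(r)$ by $O(J)$ uniformly in $r$, because $[K,\mathbf S_x]$ is bounded. The Heisenberg term thus contributes $\frac14J_H\cos Q+o(J^2)$ per site in both bounds. Letting $\eta\to0$ sufficiently slowly with $J$, we obtain

$$\mathbb E\mathcal E(m)+\tfrac34J^2I-o(J^2)\le\frac{E_G-E_0}L-\frac{J_H}4\cos Q\le\mathcal E_*-\tfrac14J^2I+o(J^2). \tag{25}$$

From now on the law of $m$ is that of the primed state, for which (20)–(23) remain valid. In a moment of $Z_b$ and $\bar{\mathbf m}_b$, coinciding sites contribute $O(1/\ell)$. Equations (18) and (22), with polynomial approximation, therefore give hypothesis (14).

### D. Proof of Theorem 1

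Write $\Gamma_m=\frac14\cos Qr+2\delta_{r0}+\tilde\Gamma$, where $\tilde\Gamma(r)\to0$ for each $r$. Then $\Lambda_2[\tilde\Gamma]/J^2\to0$ at each $\omega$. By (10) and $p\le1+Ca$, this ratio is bounded above by $C/(1+\omega^2)$. Fatou's lemma shows that its integral over $\omega\ge RJ$ is at most $o(1)$.

Split (7) at $\omega=RJ$, with $R\ge2$. Use (8), (11) and (12) above this point, and use (6) to integrate $\gamma_*$ below it. The logarithms of $R$ cancel, leaving

$$\mathbb E\mathcal E(m)\ge\mathcal E_*-J^2I+\frac{J^2}\pi\int_0^R\Xi(\zeta)\,d\zeta-\frac{CJ^2}R-o(J^2). \tag{26}$$

By (9) and $\Lambda=O(J^2/\omega)$, the function $\Xi$ has an integrable lower bound on $(0,R)$. The Lemma and Fatou's lemma give $\liminf\int_0^R\Xi\ge0$. Inserting (26) in (25) and letting $R\to\infty$ proves (16).

The same inequalities give $\int_0^R\liminf\Xi\le C/R$ for every $R$. Hence $\liminf\Xi(\zeta)=0$ for almost every $\zeta$, and (15) holds along a subsequence.

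Let $\nu'$ be the measure (2) for the primed state. The spectral measure of $\Gamma_m$ dominates $\nu'$, so

$$\mathbb E\|Z_{b+n}-Z_b\|_2^2\ge c\int_{|q-Q|\le1/\ell}|e^{i(q-Q)n\ell}-1|^2\,d\nu'(q).$$

Fix $\theta>0$ and average over $n\le10/(\theta J\ell)$. The averaged integrand is at least 1 wherever $|q-Q|\ge\theta J$. By (15) and (23), each window $|q\mp Q|<\theta J$ therefore has $\nu'$-mass tending to $1/8$. This remains true if $\theta\to0$ slowly.

On these windows $\hat w\to1$, since $a\ge4J/v$. They thus exhaust $\int\hat w\,d\nu'\to1/4$. Finally, (21) gives $\Gamma(r)=\int\hat w\,e^{iqr}d\nu'+o(1)$ uniformly in $r\ne0$. For $r\le R/J$ this is $\frac14\cos Qr+o(1)$, which proves (17). ∎

## IV. RESULTS FOR THE CONDUCTION ELECTRONS OF THE KLM

Let $A_k(dE)$ be the spin-averaged one-electron spectral measure. It has unit mass, and $A_k(E<0)\le n_c(k)\le A_k(E\le0)$.

**Theorem 2.** *Put $k=k_0+J\xi/v$. For nonreal $z$, after averaging over any fixed bounded interval of $\xi$,*

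$$\int\frac{A_k(dE)}{z-E/J}\to\frac12\sum_{j=1,2}\frac{z+\xi}{z^2-\xi^2-d_j^2}, \tag{27}$$

$$n_c(k)\to\frac12-\frac14\sum_{j=1,2}\frac{\xi}{\sqrt{\xi^2+d_j^2}}. \tag{28}$$

*For $\rho\ne1/2$ the limit has a step of height $1/2$ at $k_0$. For $\rho=1/2$ it has none.*

**Theorem 3.** *At every $k$, in the sense of weak convergence of measures in $E$,*

$$\frac{(E-\varepsilon_k)^2}{J^2}A_k\to\frac18\int_{-\pi}^{\pi}\frac{dp}{2\pi}\,\delta_{\varepsilon_p}+\frac1{32}\sum_\pm\delta_{\varepsilon_{k\pm Q}}. \tag{29}$$

*Locally uniformly on the set where $\varepsilon_k>0$ and $\varepsilon_{k\pm Q}\ne0$,*

$$\frac{n_c(k)}{J^2}\to\frac18\int_{-k_0}^{k_0}\frac{dp}{2\pi(\varepsilon_k-\varepsilon_p)^2}+\frac1{32}\sum_\pm\frac{\mathbf 1(\varepsilon_{k\pm Q}<0)}{(\varepsilon_k-\varepsilon_{k\pm Q})^2}. \tag{30}$$

At $k=k_F$, one of the $\varepsilon_{k\pm Q}$ vanishes only if $\rho=1/2$ or $3/4$. At all other densities the limit (30) is analytic at $k_F$, and (29) has no atom at $E=0$. *Any step of $n_c$ at $k_F$, and the residue of any pole there at the Fermi level, is then $o(J^2)$.*

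At the two exceptional densities $k_F\equiv\pm3k_0$, and (30) has a step produced by the helix. For $\rho=3/4$ this step goes upward as $k$ crosses $7\pi/8$. It is therefore distinct from the drop observed there at intermediate coupling [2].

### A. Equations of motion

For spinor operators let $(B,B')=\frac12\sum_s\langle\{B_s^\dagger,B_s'\}\rangle$ and $|B|^2=(B,B)$. The map $\mathcal LB=[B,H]$ is symmetric for this product, and $A_k$ is its spectral measure in the vector $c_k$. For a sequence $f$ and a smooth function $g$ define

$$B[f,g]=\tfrac12\sum_xf_x\,(\mathbf S_x\cdot\boldsymbol\sigma)\,(g(h_0)c)_x .$$

Odd monomials on disjoint sites anticommute, and $\|B\|^2\le\|\{B^\dagger,B\}\|$. The translates of an odd monomial of bounded degree, summed with weights $f_x$, therefore have norm at most $C\|f\|_2$. Applying this term by term gives $\|B[f,g]\|\le C_g\|f\|_2$ and

$$\mathcal L\sum_xf_xc_x=\sum_x(h_0f)_xc_x+JB[f,1],\qquad\mathcal LB[f,g]=B[f,\varepsilon g]+O(J\|f\|_2). \tag{31}$$

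Next let $B=\sum_{x,y}t_{yx}(\mathbf S_x\cdot\boldsymbol\sigma)c_y$, and define $B'$ likewise from $t'$. The relation $[S^\alpha,S^\beta]\sigma^\alpha\sigma^\beta=-2\,\mathbf S\cdot\boldsymbol\sigma$ gives

$$(B,B')=\sum_{y,x,x'}\bar t_{yx}t'_{yx'}\Gamma(x-x')-\sum_{x,y,y'}\bar t_{yx}t'_{y'x}\langle\mathbf S_x\cdot c_y^\dagger\boldsymbol\sigma c_{y'}\rangle. \tag{32}$$

The last sum is bounded by $C\|t\|_2\|t'\|_2$.

### B. Proof of Theorem 3

Take $f_x=e^{-ikx}/\sqrt L$ and $B=B[f,1]$. Then $(\mathcal L-\varepsilon_k)c_k=JB$, so the left side of (29) is the spectral measure of $B$. For nonreal $z$, Eq. (31) gives $(z-\mathcal L)^{-1}B=B[f,(z-\varepsilon)^{-1}]+O(J)$.

Now use (32). Its last sum tends to zero by (19), because the Fermi sea has no spin polarization. Hence

$$(B,(z-\mathcal L)^{-1}B)=\frac14\int\frac{d\nu(q)}{z-\varepsilon_{k-q}}+o(1),\qquad|B|^2\to\frac3{16}.$$

With (23) this proves (29), also when $k$ varies along a convergent sequence. Integrating $(E-\varepsilon_k)^{-2}$ over negative energies gives (30). ∎

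### C. Proof of Theorem 2

For a Schwartz function $\chi$ put $f^{R,L}_x=J^{1/2}\chi(Jx)e^{\mp ik_0x}$, with $-L/2<x\le L/2$, and let $c_{R,L}(\chi)=\sum_xf_x^{R,L}c_x$. The variable $\xi$ acts on $\chi$ as $\xi\chi=iv\chi'$.

Let $Z$ now be (13) for the block $1\le x\le\ell$, with $\mathbf S_x$ in place of $\mathbf m_x$. Take the cutoff $\phi$ of Sec. III C, with a new fixed $\eta$. We call a quantity *negligible* if it tends to zero when $J\to0$ is followed by $\eta\to0$ and $\ell\to\infty$. We write $B\leadsto B'$ if $|J^{-1}\mathcal L(B-JD)-B'|$ is negligible for some $D$ whose norm stays bounded as $J\to0$.

*Step 1: the Dirac equation.* We claim that

$$c_R(\chi)\leadsto c_R(\xi\chi)+Zc_L(\chi),\qquad c_L(\chi)\leadsto-c_L(\xi\chi)+Z^\dagger c_R(\chi). \tag{33}$$

We prove the first relation; the second is its mirror image. By (31),

$$J^{-1}\mathcal Lc_R(\chi)=c_R(\xi\chi)+B[f^R,\phi]+\mathcal LD+O(J),\qquad D=B[f^R,(1-\phi)/\varepsilon].$$

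It remains to bound $N=B[f^R,\phi]-Zc_L(\chi)$. Its coefficients in (32) are

$$t_{yx}=\tfrac12\,\phi(h_0)_{yx}f_x^R-\tfrac1{2\ell}\,f_y^L\,e^{-iQx}\,\mathbf 1(1\le x\le\ell).$$

The quantity $\|t\|_2^2\le C(\eta+1/\ell)$ is negligible. At fixed $\eta$, the sum $\sum_y(\sum_x|t_{yx}|)^2$ is bounded, and its part from $|x|>R/J$ is uniformly small for large $R$. By (17) we may therefore replace $\Gamma(r)$ by $\frac14\cos Qr+\frac12\delta_{r0}$ in (32). This gives

$$|N|^2=\frac18\sum_{\pm}\sum_y\Big|\sum_xt_{yx}e^{\pm iQx}\Big|^2+O(\|t\|_2^2)+o(1).$$

For the upper sign the inner sum is $\frac12[(\phi(h_0)-1)f^L]_y$. It tends to zero in $\ell^2$ because $\phi(\varepsilon_{k_0})=1$. For the lower sign the block term is $O(1/\ell)f_y^L$, and the other term vanishes as $J\to0$ once $\eta<|\varepsilon_{3k_0}|$. Note that $\varepsilon_{3k_0}\ne0$ for $0<\rho<1$. This proves (33).

*Step 2: the frame is static.* We show that (33) may be multiplied on the left by $X=Z$ or $X=ZZ^\dagger$. Extend $|\cdot|$ to matrices of even operators by the same anticommutator formula. Moving one factor past the other gives, with commutators taken entry by entry,

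$$|XB|\le C\min\big(\|X\|\,|B|,\ |X|\,\|B\|\big)+C\|[X,B]\|. \tag{34}$$

Since $\|[Z,N]\|\le C\|t\|_2$, and likewise for $Z^\dagger$, the product $XN$ is negligible.

The other error term is $J^{-1}[X,H]c_{R,L}$, up to $O(J)$. We have $J^{-1}[Z,H]=[Z,V]+O(J)$. The entries of $[Z,V]$ are block averages of terms $e^{-iQx}S_x^\alpha c_x^\dagger\sigma^\beta c_x$. Spin correlations in the Fermi sea are summable, so (19) gives $|[Z,V]|^2=O(1/\ell)+o(1)$. The commutators of $[Z,V]$ with $Z$ and $Z^\dagger$ are $O(1/\ell)$, and those with $c_{R,L}$ are $O(J^{1/2})$. By (34), this error is also negligible.

*Step 3: the equations close.* On $\mathcal Z_*$ we have $ZZ^\dagger Z=d_1^2Z$ and $\frac12\mathrm{tr}\,ZZ^\dagger=\frac1{32}$. The moments of the operator $Z$ agree with those of the classical $Z_b$ up to $O(1/\ell)+o(1)$. By (15), both identities hold for the operator up to negligible terms. Thus

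$$Zc_L(\chi)\leadsto-Zc_L(\xi\chi)+ZZ^\dagger c_R(\chi),\qquad ZZ^\dagger c_R(\chi)\leadsto ZZ^\dagger c_R(\xi\chi)+d_1^2Zc_L(\chi).$$

Define the Schwartz functions

$$\chi_1=\frac\chi{z-\xi},\qquad\chi_2=\frac\chi{z^2-\xi^2-d_1^2},\qquad\chi_3=\frac{\chi_2}{z-\xi}.$$

The resolvent $(z-\mathcal L/J)^{-1}$ is bounded by $1/|\mathrm{Im}\,z|$. The three equations of motion therefore give, up to a negligible term,

$$(z-\mathcal L/J)^{-1}c_R(\chi)=c_R(\chi_1)+Zc_L(\chi_2)+ZZ^\dagger c_R(\chi_3).$$

Take the inner product with $c_R(\chi)$. The middle term vanishes in the limit because of the oscillating factor $e^{iQx}$. What remains is the quadratic form in $\chi$ of

$$\frac1{z-\xi}+\frac{1/32}{(z-\xi)(z^2-\xi^2-d_1^2)}.$$

By (3), this equals the right side of (27). By translation invariance, the inner product is the left side of (27) averaged with the weight $|\hat\chi(\xi)|^2$. Since $\chi$ is arbitrary and the functions are bounded, (27) follows. The averaged limiting measure has no atom at $E=0$, which gives (28). ∎

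Finally, the bound $|(\mathcal L-\varepsilon_k)c_k|\le CJ$ and Chebyshev's inequality give $|n_c(k)-\mathbf 1(\varepsilon_k<0)|\le CJ^2/\varepsilon_k^2$. The deviation of (28) from a sharp step is odd in $\xi$. The density is therefore $\rho+o(J)$, as announced.

## V. CONCLUSION

We have obtained $n_c(k)$ and $S_f(k)$ for the spin-1/2 Kondo chain in the weak-coupling limit, which Ref. [2] could reach only by extrapolation. The moments follow a classical helix with full amplitude, out to distances large compared with $1/J$. One third of the weight of $S_f$ collects within $o(J)$ of $\pm2k_0$. On the energy scale $J$, half of the electron spectral weight crosses the Fermi level at the small wave vector and the other half is gapped. At quarter filling all of it is gapped. For $\rho\ne1/2,\,3/4$, the large wave vector leaves no trace in $n_c(k)$ through order $J^2$.

These are statements about the limit $J\to0$, and we have not obtained rates of convergence. They do not describe energies far below $J$ at fixed coupling, where the step at $k_0$ may be rounded and where the low-energy state of Ref. [4] lies. They are compatible with a large FS at intermediate coupling [2,3]. At generic density, they show that a large FS surviving to weak coupling must carry a conduction electron weight that vanishes faster than $J^2$.
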